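\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{theorem}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[First integrals and vector fields]{First integrals and vector fields on canonically polarized surfaces in positive characteristic.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a short proof that a smooth canonically polarized surface $X$ over an algebraically closed field of characteristic $p>672K_X^2$ has no nonzero global vector field. This contains the theorem of Tziolas on the unirationality and the fundamental group of smooth canonically polarized surfaces with vector fields. Apart from textbook material, the proof uses only the very ampleness of $5K_X$.

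A supplementary argument weakens the hypothesis to $p>156K_X^2+3$. In this range the whole moduli stack of smooth canonically polarized surfaces is therefore Deligne-Mumford.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give a simple proof, in a stronger form, of the main theorem of Tziolas~\cite{Tz17} on smooth canonically polarized surfaces with vector fields.

Let $X$ be a smooth projective surface with $K_X$ ample. The group scheme $\mathrm{Aut}(X)$ is finite and its Lie algebra is $H^0(X,T_X)$. In characteristic zero this forces $H^0(X,T_X)=0$. In characteristic $p>0$ vector fields do occur~\cite{La83},~\cite{SB96}, and they prevent the moduli stack from being Deligne-Mumford.

Tziolas showed, without an explicit bound, that there are no vector fields once $p$ is large in terms of $K_X^2$~\cite[Theorem 3.1]{Tz15}. He then proved in~\cite[Theorem 1.1]{Tz17} that a surface with a nonzero vector field is unirational and has $b_1=0$ and $|\pi_1|\leq 2$, provided that $p>\max\{16(K_X^2)^3+3,\,3960K_X^2+3\}$. In~\cite{Tz20a} he allowed canonical singularities and obtained $\pi_1=\{1\}$, again under a cubic bound. Both papers ask for an explicit bound which excludes vector fields altogether. For vector fields with $D^p=D$, a bound doubly exponential in $K_X^2$ is given in~\cite{Tz20b}.

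Our main result is a linear bound which applies to every vector field.

\begin{theorem}\label{main}
Let $X$ be a smooth canonically polarized surface over an algebraically closed field of characteristic $p>672K_X^2$. Then $H^0(X,T_X)=0$, that is, $\mathrm{Aut}(X)$ is smooth.
\end{theorem}

With a few more known results, the same method gives a better constant.

\begin{theorem}\label{sharp}
The conclusion of Theorem~\ref{main} holds whenever $p>156K_X^2+3$.
\end{theorem}

\begin{corollary}[{\cite[Theorems 1.1 and 1.2]{Tz17}}]\label{cor}
Let $X$ be a smooth canonically polarized surface over an algebraically closed field of characteristic $p>0$. Assume one of the following.
\begin{enumerate}
\item $H^0(X,T_X)\neq 0$ and $K_X^2<\min\left\{\frac12\sqrt[3]{\frac{p-3}{2}},\frac{p-3}{3960}\right\}$.
\item $\mu_p\subset\mathrm{Aut}(X)$ and $K_X^2<(p-3)/156$.
\end{enumerate}
Then $X$ is a unirational surface with $b_1(X)=0$ and $|\pi_1(X)|\leq 2$.
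\end{corollary}

Indeed, (1) gives $p>3960K_X^2$, so by Theorem~\ref{main} no surface satisfies (1). Likewise, by Theorem~\ref{sharp} no surface satisfies (2).

An algebraic stack with unramified diagonal is Deligne-Mumford~\cite[Th\'eor\`eme 8.1]{LMB00}. Hence Theorem~\ref{sharp} also gives the application to moduli made in~\cite{Tz17}, with no condition on the fundamental group.

\begin{theorem}
Let $\lambda$ be a positive integer. Over a field of characteristic $p>156\lambda+3$, the moduli stack of smooth canonically polarized surfaces with $K^2=\lambda$ is Deligne-Mumford.
\end{theorem}

Three comments on these results and their proofs are in order.

The proofs in~\cite{Tz17} and~\cite{Tz20a} form the quotient of $X$ by the vector field, resolve its singularities, and go through the classification of surfaces case by case. None of these steps is needed here. Linear algebra on $H^0(X,5K_X)$ produces a nonconstant rational function of small degree which is killed by the vector field, and one intersection number on the resulting pencil bounds $p$.

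Several of the ideas are borrowed. The use of eigenvectors in pluricanonical systems, and the plan of playing a pencil of invariant curves against the size of $p$, come from~\cite{Tz17}. So do the colength argument reproved in Proposition~\ref{blowup} (see the proof of~\cite[Proposition 3.4]{Tz17}) and the use of Tate's theorem in Section~\ref{sec-sharp}. Proposition~\ref{darboux} is the method of Darboux and Jouanolou for constructing first integrals~\cite{Jou79}, with the degree recorded; see~\cite{BN99} for this method in characteristic $p$. Section~\ref{sec-add} adapts the classical slice argument for locally nilpotent derivations. Over $\mathbb{C}$, invariant pluricanonical pencils were used by Xiao~\cite{Xi90} to bound abelian automorphism groups linearly in $K^2$. The main point added here is that the first integrals given by these constructions cannot all be constant. In the multiplicative case this is Proposition~\ref{three}.

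As in~\cite{Tz17}, only smooth surfaces are treated. The singular cases of~\cite{Tz20a},~\cite{Tz20b} are not considered, and the constants are not claimed to be optimal.

The sections are arranged in the following way.

Section~\ref{sec-prep} proves three elementary propositions.

Section~\ref{sec-setup} fixes the set up and shows that a first integral of small degree bounds $p$.

Sections~\ref{sec-add} and~\ref{sec-mult} construct such a first integral for vector fields of additive and of multiplicative type. Theorem~\ref{main} is the union of Theorems~\ref{additive} and~\ref{multiplicative}.

Section~\ref{sec-sharp} proves Theorem~\ref{sharp}. It is not needed for Theorem~\ref{main} or for Corollary~\ref{cor}(1).

\section{Notation-Terminology}

The base field $k$ is algebraically closed of characteristic $p>0$. Surfaces are smooth, projective and connected. The letter $X$ always denotes a canonically polarized surface, meaning that $K_X$ is ample.

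For a nonzero rational section $\xi$ of a vector bundle and a prime divisor $E$, let $\ord_E\xi$ be the least order along $E$ of the coefficients of $\xi$ in a local frame, and let $\dv(\xi)=\sum_E(\ord_E\xi)E$. We write $d\log z=dz/z$.

The \emph{degree} of a divisor $C$ on $X$ is $\deg C=K_X\cdot C$. The degree $\deg f$ of $f\in k(X)$ is the degree of its polar divisor. If $f$ is a quotient of two sections of $\mathcal{O}_X(C)$, then $\deg f\leq\deg C$. Every curve has degree at least $1$. Hence a nonconstant $f$ with $\deg f<p$ is not a $p$-th power, and so $df\neq0$.

A global vector field $D$ is regarded as a derivation of the function field. It is of \emph{additive type} if $D^p=0$ and of \emph{multiplicative type} if $D^p=D$. A \emph{first integral} of $D$ is a nonconstant rational function $f$ with $Df=0$. An \emph{eigenfunction} is a nonzero rational function $z$ with $Dz\in kz$.

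The Lie derivative $L_D$ acts on rational differential forms and on rational pluricanonical forms. It equals $D$ on functions, commutes with $d$, satisfies the Leibniz rule and preserves regularity. An \emph{eigenform} is an eigenvector of $L_D$ in one of the spaces $H^0(mK_X)$.

\section{Preparatory Results.}\label{sec-prep}

The first proposition resolves the pencil defined by a first integral while keeping the vector field regular.

\begin{proposition}\label{blowup}
Let $D$ be a global vector field on a surface $S$, and let $f$ be a first integral whose polar divisor $M$ satisfies $M^2<p$. Then there is a composition of point blow ups $\sigma\colon S'\to S$ such that $D$ is regular on $S'$, $f$ is a morphism $S'\to\mathbb{P}^1$, and the fiber $F=f^*(\infty)$ satisfies
\[
K_S\cdot M\leq K_{S'}\cdot F\leq K_S\cdot M+M^2 .
\]
\end{proposition}

\begin{proof}
The zero divisor and the polar divisor of $f$ have no common component, and $M^2\geq0$ is their intersection number. We use induction on $M^2$. If they are disjoint, take $S'=S$. Otherwise let $P$ be a common point, let $\mathfrak{m}\subset\mathcal{O}_{S,P}$ be the maximal ideal, and write $f=a/b$ with $a,b\in\mathfrak{m}$ coprime.

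From $b\,Da=a\,Db$ we get $Da\in(a)$ and $Db\in(b)$. So the ideal $I=(a,b)$ is stable under $D$, and its colength is at most $M^2<p$. Given $u\in\mathfrak{m}$, let $r$ be the least integer with $u^r\in I$. Then $1\leq r<p$ and $ru^{r-1}Du\in I$, while $u^{r-1}\notin I$. Hence $Du$ is not a unit. Thus $D\mathfrak{m}\subset\mathfrak{m}$, and $D$ is regular on the blow up $\tau\colon S_1\to S$ of $P$.

The polar divisor of $f$ on $S_1$ is $M_1=\tau^*M-mE$, where $E$ is the exceptional curve and $m\geq1$ is the smaller of the multiplicities of $a$ and $b$ at $P$. Therefore
\[
M_1^2=M^2-m^2,\qquad K_{S_1}\cdot M_1=K_S\cdot M+m .
\]
Since $1\leq m\leq m^2$, the induction hypothesis on $S_1$ gives the result.
\end{proof}

The next proposition constructs first integrals from eigenfunctions.

\begin{proposition}\label{darboux}
Let $x,y,z$ be eigenfunctions of a global vector field $D$ on $X$, with $dx\wedge dy\neq0$. Let $C$ be an effective divisor whose support contains their zeros and poles. Then either $D$ has a first integral of degree at most $K_X^2+\deg C$, or
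\[
d\log z\in k\,d\log x+k\,d\log y .
\]
\end{proposition}

\begin{proof}
Write $d\log z=a\,d\log x+b\,d\log y$ with $a,b\in k(X)$. For any eigenfunction $g$ we have $L_D(d\log g)=d(Dg/g)=0$. Applying $L_D$ therefore gives $Da=Db=0$. Moreover
\[
a=\frac{d\log z\wedge d\log y}{d\log x\wedge d\log y},\qquad
b=\frac{d\log x\wedge d\log z}{d\log x\wedge d\log y}.
\]
At the generic point of a prime divisor with local equation $t$, each form $d\log g$ is an integer multiple of $dt/t$ plus a regular form. So a wedge product of two such forms has at most simple poles, and the three $2$-forms above are sections of $\omega_X(C)$. Hence $a$ and $b$ have degree at most $K_X^2+\deg C$. Either both are constant, or one of them is the required first integral.
\end{proof}

The last proposition will exclude the second alternative.

\begin{proposition}\label{three}
Let $w_0,\dots,w_N$ be a basis of the space of sections of a very ample line bundle on $X$. Then the forms $d\log(w_i/w_j)$ span a $k$-vector space of dimension at least three.
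\end{proposition}

\begin{proof}
Suppose that they all lie in $k\theta_1+k\theta_2$, and put $\Omega=\theta_1\wedge\theta_2$. Let $P\in X$ and choose $j$ with $w_j(P)\neq0$. The functions $w_i/w_j$ are regular at $P$. By very ampleness there are two of them, $u$ and $v$, such that $du\wedge dv$ generates $\omega_X$ at $P$. By assumption,
\[
du\wedge dv=uv\;d\log u\wedge d\log v=c\,uv\,\Omega
\]
for some $c\in k$. Hence $\Omega\neq0$, and $\dv(\Omega)=-\dv(uv)\leq0$ near $P$. As $P$ is arbitrary, $\dv(\Omega)\leq0$ on $X$. This is impossible, because $\dv(\Omega)\sim K_X$ is ample.
\end{proof}

\section{Set up and method of the proof of the main theorem.}\label{sec-setup}

From now on assume that $H^0(X,T_X)\neq0$. We have to bound $p$, so we may assume that $p>2$. By a theorem of Ekedahl, $5K_X$ is very ample (\cite[Theorem 1.20]{Ek88}; alternatively, combine~\cite[Theorem 1.2]{CFHR99} with~\cite[Theorem II.1.7]{Ek88}).

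Fix a nonzero global vector field $D$ of additive or multiplicative type. Its existence is standard~\cite{RS76}. The iterated $p$-th powers of any nonzero global vector field commute and span a finite dimensional space, on which the $p$-th power map is $p$-linear. Such a map has either a nonzero kernel or a nonzero fixed vector.

Choose an eigenform $s\in H^0(5K_X)$, say $L_Ds=\lambda s$, and put
\[
A=\dv(s),\qquad W=\{t/s : t\in H^0(5K_X)\}=H^0(\mathcal{O}_X(A))\subset k(X).
\]
The space $W$ contains $1$ and generates the field $k(X)$. It is stable under $D$, because $D(t/s)=(L_Dt-\lambda t)/s$.

The method is to build a first integral of small degree from $W$ and then to apply the following bound.

\begin{proposition}\label{bound}
Let $n$ be a positive integer. If $D$ has a first integral $f$ with $\deg f\leq nK_X^2$, then $p\leq n(n+11)K_X^2$.
\end{proposition}

\begin{proof}
We may assume that $p>n^2K_X^2$. Then $\deg f<p$, so $df\neq0$. By the Hodge index theorem, the polar divisor $M$ of $f$ satisfies $M^2\leq(K_X\cdot M)^2/K_X^2\leq n^2K_X^2<p$. Let $\sigma\colon X'\to X$ and $F$ be given by Proposition~\ref{blowup}. Then $F$ is nef, $\sigma_*F=M$, and
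\begin{equation}\label{eq-KF}
0<K_{X'}\cdot F\leq n(n+1)K_X^2 .
\end{equation}

All divisors below are taken on $X'$. Let $\Delta=\dv(D)$, which is effective. Choose $x\in W$ with $Dx\neq0$. Locally $x=a/b$, where $a$ is regular and $b$ is an equation of $\sigma^*A$. The function $b^2Dx=b\,Da-a\,Db$ is divisible by an equation of $\Delta$. So $\Delta\leq\dv(Dx)+2\sigma^*A$, and
\begin{equation}\label{eq-DF}
0\leq\Delta\cdot F\leq2A\cdot M\leq10nK_X^2 .
\end{equation}

Since $Df=0$, the contraction of the $2$-form $\Omega=dx\wedge df/Dx$ with $D$ is $df$. In local coordinates, if $\Omega=h\,du\wedge dv$, then $df=h(Du\,dv-Dv\,du)$. Therefore
\[
\dv(df)=\dv(\Omega)+\Delta\sim K_{X'}+\Delta ,
\]
and in particular $\dv(df)\cdot F>0$. The poles of $df$ are components of $F$, so they have intersection number zero with $F$. Hence $df$ vanishes along a prime divisor $E$ with $E\cdot F>0$, and $E\cdot F\leq\dv(df)\cdot F$.

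The restriction of $f$ to $E$ is nonconstant and has zero differential. So $E\to\mathbb{P}^1$ is inseparable, and its degree $E\cdot F$ is at least $p$. By \eqref{eq-KF} and \eqref{eq-DF},
\[
p\leq E\cdot F\leq(K_{X'}+\Delta)\cdot F\leq n(n+11)K_X^2 .\qedhere
\]
\end{proof}

\section{Vector fields of additive type.}\label{sec-add}

The notation is that of Section~\ref{sec-setup}.

\begin{theorem}\label{additive}
Suppose that $D^p=0$. If $p>5K_X^2+1$, then $D$ has a first integral of degree at most $10K_X^2$. In all cases $p\leq210K_X^2$.
\end{theorem}

\begin{proof}
The second assertion follows from the first and Proposition~\ref{bound}.

Since $D$ is nilpotent on $W/k$, there is a nonconstant $x\in W$ with $Dx\in k$. If $Dx=0$ we are done, so after scaling $x$ we may assume that $Dx=1$. If $x^r\in W$, then $r\leq\deg(x^r)\leq5K_X^2$. Hence there is a largest $r\geq1$ such that
\[
U=k+kx+\dots+kx^r\subset W,
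\]
and $r+1<p$. The space $U$ is stable under $D$, and $U\neq W$ because $W$ generates $k(X)$. Since $D$ is nilpotent on $W/U$, there is $y\in W\setminus U$ with $Dy\in U$. As $r+1<p$, we can write $Dy=Q'(x)$ for a polynomial $Q$ of degree at most $r+1$. Put
\[
f=y-Q(x).
\]
Then $Df=0$. Since $x^{r+1}=x\cdot x^r$, the function $f$ lies in $H^0(\mathcal{O}_X(2A))$, so $\deg f\leq10K_X^2$. If $f$ were constant, then $Q(x)\in W\setminus U$. This would give $x^{r+1}\in W$, contrary to the choice of $r$.
\end{proof}

\section{Vector fields of multiplicative type.}\label{sec-mult}

The notation is again that of Section~\ref{sec-setup}.

\begin{theorem}\label{multiplicative}
Suppose that $D^p=D$. Then $D$ has a first integral of degree at most $21K_X^2$, and $p\leq672K_X^2$.
\end{theorem}

\begin{proof}
The polynomial $T^p-T$ has simple roots, so $W$ has a basis of eigenfunctions $z_0=1,z_1,\dots,z_N$. The forms $w_i=z_is$ are a basis of $H^0(5K_X)$. Since the $z_i$ generate $k(X)$, we may number them so that $dz_1\wedge dz_2\neq0$. By Proposition~\ref{three}, there is an $i$ such that
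\[
d\log z_i\notin k\,d\log z_1+k\,d\log z_2 .
\]
The zeros and poles of $z_1,z_2,z_i$ lie on $\dv(w_0w_1w_2w_i)\in|20K_X|$. So Proposition~\ref{darboux} gives a first integral of degree at most $21K_X^2$. By Proposition~\ref{bound}, $p\leq21\cdot32\,K_X^2=672K_X^2$.
\end{proof}

This completes the proof of Theorem~\ref{main}, and hence of Corollary~\ref{cor}(1).

\section{Improvement of the constant.}\label{sec-sharp}

This section proves Theorem~\ref{sharp}. We keep the surface $X$ and the vector field $D$ of Section~\ref{sec-setup}. We may assume that $p\geq11$, and we use the following known results.
\begin{enumerate}
\item[(a)] A regular, proper, geometrically integral curve of arithmetic genus less than $(p-1)/2$ over a field of characteristic $p$ is smooth~\cite{Ta52},~\cite{Sch09}.
\item[(b)] The system $|4K_X|$ is base point free. If $K_X^2\geq2$, then $|3K_X|$ is base point free and $4K_X$ is very ample~\cite{Ek88},~\cite[Theorem 1.2]{CFHR99}.
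\item[(c)] $\chi(\mathcal{O}_X)\geq1$~\cite[Theorem 8]{SB91}. Hence, by Riemann-Roch, $h^0(mK_X)\geq1+\binom m2K_X^2$ for $m\geq2$.
\end{enumerate}

\begin{proposition}\label{tate}
Let $n$ be a positive integer. If $D$ has a first integral $f$ with $\deg f\leq nK_X^2$, then $p\leq n(n+1)K_X^2+3$.
\end{proposition}

\begin{proof}
Suppose not. The proof of Proposition~\ref{bound} gives a morphism $f\colon X'\to\mathbb{P}^1$ satisfying \eqref{eq-KF}, and a curve $E$ dominating $\mathbb{P}^1$ along which $df$ vanishes. Let $X'\to Y\to\mathbb{P}^1$ be the Stein factorization and $e$ the degree of $Y\to\mathbb{P}^1$. The generic fiber $\Gamma$ of $X'\to Y$ is regular, and it is geometrically integral~\cite[Corollary 7.3]{Ba01}. By adjunction and \eqref{eq-KF},
\[
0<e\,(2p_a(\Gamma)-2)=K_{X'}\cdot F<p-3 .
\]
Thus $e<p$, so $Y\to\mathbb{P}^1$ is separable, and $\Gamma$ is smooth by (a). Hence $f$ is smooth at the generic point of $E$, a contradiction.
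\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Suppose that $p>156K_X^2+3$. By Proposition~\ref{tate}, $D$ has no first integral of degree at most $12K_X^2$. So $D^p=D$ by Theorem~\ref{additive}. Moreover, the second alternative of Proposition~\ref{darboux} holds whenever $\deg C\leq11K_X^2$.

Every nonzero space $H^0(mK_X)$ has a basis of eigenforms. Indeed, division by one eigenform identifies it with a $D$-stable space of functions, as in Section~\ref{sec-setup}, and $D$ is diagonalizable on that space. By (c) there are independent eigenforms $s_0,s_1\in H^0(2K_X)$. The eigenfunction $x=s_1/s_0$ has degree less than $p$, so $dx\neq0$.

For an eigenform $t\in H^0(mK_X)$, let $y_t$ be the eigenfunction $t^2/s_0^m$, and let $C_t$ be the reduced zero divisor of $s_0s_1t$. For eigenforms $t,t'$ with the same $m$,
\[
2\,d\log(t/t')=d\log y_t-d\log y_{t'}.\tag{$*$}
\]
Call $t$ \emph{transverse} if $dx\wedge dy_t\neq0$. If $m\leq4$ and $|mK_X|$ is base point free, it defines a finite morphism of degree at most $m^2K_X^2<p$ onto its image. This morphism is separable, so the forms $(*)$ span $\Omega_{k(X)/k}$ over $k(X)$. Hence $H^0(mK_X)$ contains a transverse eigenform.

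\begin{claim}\label{claim}
If $t$ is any transverse eigenform and $\nu K_X$ is very ample, then $\deg C_t>(11-\nu)K_X^2$.
\end{claim}

Suppose not, and let $w$ run through a basis of eigenforms of $H^0(\nu K_X)$. Proposition~\ref{darboux} with $C=C_t+\dv(w)$ gives $d\log y_w\in k\,d\log x+k\,d\log y_t$. By $(*)$ this contradicts Proposition~\ref{three}, and the claim follows.

\textbf{Case 1.} Suppose that $K_X^2\geq2$. By (b) there is a transverse $t\in H^0(3K_X)$. Then $\deg C_t\leq7K_X^2$, which contradicts Claim~\ref{claim} with $\nu=4$.

\textbf{Case 2.} Suppose that $K_X^2=1$. By (b) there is a transverse $t\in H^0(4K_X)$, and Claim~\ref{claim} with $\nu=5$ gives $\deg C_t\geq7$. Write $C_t=B+G$, where $B$ is the reduced zero divisor of $s_0s_1$. Then $\deg B\leq4$ and $\deg G\leq4$. Put $l=3$ if $\deg B=4$, and $l=4$ otherwise. In both cases
\[
\deg G\geq l,\qquad \deg C_t+l\leq11 .
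\]

Let $u$ run through a basis of eigenforms of $H^0(lK_X)$. By Proposition~\ref{darboux}, $d\log y_u=a\,d\log x+b\,d\log y_t$, with $a,b\in k$ depending on $u$. The residue of $d\log g$ along a prime divisor $E$ is $\ord_Eg$. Taking residues gives the equality
\[
2\dv(u)=l\dv(s_0)+a\dv(x)+b\dv(y_t)
\]
of divisors with coefficients in $k$. The multiplicities of $\dv(u)$ lie in $\{0,\dots,l\}$, so they are determined by their images in $k$.

If $b\neq0$, then $u$ vanishes on every component of $G$. Since $\deg G\geq l$, this forces $\dv(u)=G$. So at most one $u$ has $b\neq0$.

Suppose that $l=3$. Then $\dv(s_0s_1)$ is reduced. If $b=0$, the equality shows that $\dv(u)$ is an integer combination of $\dv(s_0)$ and $\dv(s_1)$, which is impossible because its degree is odd. Hence $h^0(3K_X)\leq1$, contrary to (c).

Suppose that $l=4$, and fix a component $E$ of $\dv(x)$. If $b=0$, then $\ord_Eu\in\{0,\dots,4\}$ determines $a$, and $a$ determines $\dv(u)$. So at most five $u$ have $b=0$. Hence $h^0(4K_X)\leq6$, again contrary to (c).
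\end{proof}

\end{document}
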